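\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Op}{Op}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\bS{\mathbb S}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\cS{\mathcal S}
\def\cV{\mathcal V}
\def\fD{\mathfrak D}
\def\fK{\mathfrak K}
\def\fm{\mathfrak m}
\def\wh{\widehat}

\begin{document}

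\title[Projective families of Fourier integral operators]
{Index theorem for projective families of Fourier integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gerbe, twisted $K$-theory, family index, Fourier integral operator}
\subjclass{19K56, 19L50, 58J40}

\begin{abstract}
We prove an index theorem in twisted $K$-theory for projective families glued by Fourier integral operators. It computes the index of elliptic sections of the pseudodifferential algebra bundles of Mathai and Melrose, and it gives a twisted families version of the Atiyah--Weinstein formula. The Benameur--Gorokhovsky formula for projective Dirac families is a special case. With operator-valued symbols, no condition on the Dixmier--Douady class is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a fibration $\pi\colon M\to B$ of closed manifolds and a gerbe $\cL$ on $B$. A projective family of operators acts on local vector bundles whose gluing maps form a cocycle only up to $\cL$. Its index lies in the twisted $K$-theory of $B$. Mathai, Melrose and Singer computed this index when the Dixmier--Douady class $[\cL]$ is torsion \cite{MMS1}, and for certain decomposable classes \cite{MMS2}. Benameur and Gorokhovsky \cite{BG} assumed only that $\pi^*[\cL]$ is torsion. For the Dirac family of a twisted Clifford module $\cE$ they proved, by superconnections, the identity in twisted cohomology
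\begin{equation}\label{BGformula}
\ch(\ind D^+)=\int_{M|B}\wh A(T(M|B))\,\ch(\cE/\cS).
\end{equation}

Mathai and Melrose \cite{MM} later described the general bundle of algebras of pseudodifferential operators. Its transition functions are conjugations by invertible Fourier integral operators. Such a bundle has a Dixmier--Douady class, but it need not come from any fibration $M\to B$. What remains is a bundle $S\to B$ whose fibers are cosphere bundles, glued by contact transformations. To our knowledge, the index of elliptic sections of these algebra bundles has not been computed.

We compute it here, and we also allow the elliptic family itself to consist of Fourier integral operators. By a \emph{Fourier bundle} we mean a twisted bundle $\cH$ of $L^2$-spaces glued by unitary Fourier integral operators. It is \emph{geometric} if it consists of the fiberwise sections of a twisted vector bundle on a fibration $M\to B$. Its phase space $p\colon X\to B$ is $T^*(M|B)$ in the geometric case, and the symplectic cone over $S$ in general.

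The principal symbols of the gluing operators determine a twisted vector bundle $\cV$ on $X$, the bundle of Gaussian wave packets. An elliptic family $F\colon\cH^+\to\cH^-$ of Fourier integral operators has a contact transformation $\chi$. When both bundles are geometric, we glue their ball bundles by $\chi$. When $\cH^+=\cH^-$, we form the mapping torus of $\chi$. In both cases we get a fibration $\hat p\colon\wh X\to B$ with closed fibers and a stable complex tangent bundle $\wh T$. The symbol of $F$ glues the bundles of wave packets to a twisted bundle $\wh\cV$ on $\wh X$. The precise definitions are in Section~\ref{projective}.

\begin{theorem}\label{main}
Let $B$ be a closed manifold and $\cL$ a gerbe on $B$.
\begin{enumerate}
\item Let $F\colon\cH^+\to\cH^-$ be an elliptic projective family of Fourier integral operators between $\cL$-twisted Fourier bundles which are both geometric or are equal. Then
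\[
\ind F=\hat p_![\wh\cV]\in K^0(B;\cL),\qquad
\ch(\ind F)=\int_{\wh X|B}\Td(\wh T)\ch(\wh\cV).
\]
\item Let $\cH$ be an $\cL$-twisted Fourier bundle with phase space $p\colon X\to B$, and let $\cN$ be any gerbe on $B$. The analytic index $K^*(X;\cN)\to K^*(B;\cN)$ of pseudodifferential families on $\cH$ with operator-valued symbols satisfies
\[
\ind x=p_!x,\qquad
\ch(\ind x)=\int_{X|B}\Td(T(X|B))\ch(x).
\]
\end{enumerate}
\end{theorem}

Formula \eqref{BGformula} is a special case, see Corollary~\ref{dirac}. The theorem goes beyond it in four ways. The equalities hold in $K$-theory, no fibration is required, the operators need not be pseudodifferential, and in part (2) the gerbe $\cN$ is arbitrary. For geometric $\cH$, the $K$-theoretic equality in (2) is due to Carrillo Rouse and Wang \cite{CRW}, with the index defined by the tangent groupoid; see also \cite{CR}. The new statements are part (1) and the non-geometric case of part (2).

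The hypothesis in (1) cannot be dropped: between two unrelated Fourier bundles the index is not determined even by the full symbols (Example~\ref{counter}). Operator-valued symbols cannot be avoided in (2): over a simply connected base, Fourier bundles exist only for torsion gerbes (Proposition~\ref{pi3}). We do not extend the identity of differential forms on which the proof in \cite{BG} rests.

Our proof is semiclassical. The analytic index is induced by an asymptotic morphism, as in \cite{CH}, and Egorov's theorem makes this morphism compatible with Fourier integral operators. The embedding argument of \cite{AS}, used as a form of Poincar\'e duality (compare \cite{CS}), reduces the theorem to one computation, the index of the Thom class of the diagonal. We show in Proposition~\ref{diagonal} that this index is the line of Gaussian wave packets. The reduction of an index theorem to the harmonic oscillator through an asymptotic morphism goes back to Higson \cite{Hi}.

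Section~\ref{preliminaries} collects the facts we need about twisted $K$-theory and wave packets. Section~\ref{projective} defines the two sides of the index formulas. Section~\ref{quant} contains the proof, and Section~\ref{scope} treats Dirac operators and the scope of the theorem.

We mention some related work. Over a point, part (1) is the Atiyah--Weinstein formula, proved in \cite{EM, LNT, Ep}. The result of \cite{BG} was extended to foliations in \cite{BGL}. Index theorems for families of Toeplitz operators and for equivariant Toeplitz operators appear in \cite{CrR} and \cite{GvE}. The closest recent result is that of Deeley, Goffeng, Masters and Rezaei \cite{DGMR}. They identify the $KK$-class of a family of Szeg\H{o} projections, and they deduce an untwisted mapping torus formula for a contact transformation of one contact fibration. These three papers allow arbitrary closed contact manifolds, so they are not contained in Theorem~\ref{main}. We do not use them.

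\section{Preliminaries}\label{preliminaries}

\subsection{Gerbes and twisted $K$-theory}

We describe a gerbe $\cL$ on $B$ by a finite open cover $\{U_\alpha\}$ and a smooth cocycle $\mu_{\alpha\beta\gamma}\colon U_{\alpha\beta\gamma}\to U(1)$. Covers are refined when convenient, and $\{\rho_\alpha\}$ is a subordinate partition of unity. All gerbes come from the base, and their pull-backs are denoted by the same letter.

Let $Y$ be a locally compact space over $B$. An $\cL$-twisted Hilbert bundle $\cG$ on $Y$ consists of Hilbert bundles $\cG_\alpha$ on $Y|_{U_\alpha}$ and strongly continuous unitaries $g_{\alpha\beta}\colon\cG_\beta\to\cG_\alpha$ with $g_{\alpha\beta}g_{\beta\gamma}=\mu_{\alpha\beta\gamma}g_{\alpha\gamma}$. The compact operators form an ordinary bundle of algebras $\cK(\cG)$. Every gerbe admits such a $\cG$ with nonzero fibers, and one sets
\[
K^*(Y;\cL)=K_*\big(C_0(Y;\cK(\cG))\big).
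\]
The corner inclusions into $\cK(\cG\oplus\cG')$ identify the groups obtained from different choices. These groups have pull-backs $f^*$ for proper maps over $B$, extensions by zero $\iota_*$ for open embeddings over $B$, and products
\[
K^*(Y;\cL)\otimes K^*(Y';\cL')\to K^*(Y\times_BY';\cL\cL').
\]
If $Y$ is compact and $\cG$ has finite rank, then $[\cG]$ is the class of the unit of $C(Y;\End\cG)$. We write $\beta\in K^0(\R^N)$, $N$ even, and $\beta_1\in K^1(\R)$ for the Bott classes.

\subsection{Push-forward and Chern character}\label{push}

Let $T$ be a Hermitian vector bundle. Put $\bS=\Lambda\overline T$, with grading operator $\gamma$, and $c(v)=\bar v\wedge+(\bar v\wedge)^*$. The Thom class $\lambda_T$ is the class of $c(v)\colon\bS^+\to\bS^-$.

We need an explicit projection for it. Choose a smooth nondecreasing function $\varpi$ with $\varpi(t)=\arcsin t$ near $0$ and $\varpi(t)=\pi/2$ for $t\ge\epsilon$. Let $e_-$ be the projection onto $\bS^-$, and let $e_T(v)$ be the projection onto
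\[
\big\{\cos\varpi(|v|)\,\xi+\sin\varpi(|v|)\,c(v/|v|)\xi\ :\ \xi\in\bS^+\big\}.
\]
Then $e_T$ is smooth and $\lambda_T=[e_T]-[e_-]$. The self-adjoint symbol $f_T=e_T+e_--1$ satisfies $f_T^2=\sin^2\varpi(|v|)$. So it is invertible for $v\ne0$, it equals $-\gamma$ for $|v|\ge\epsilon$, and
\begin{equation}\label{fT}
f_T(v)=c(v)+O(|v|^2),\qquad f_T(v)^2=|v|^2\quad\text{near }v=0.
\end{equation}

Let $p\colon X\to B$ be a submersion whose vertical tangent bundle $T$ is complex. Choose an embedding $j\colon X\to\R^N$, $N$ even, and let $\nu$ be the orthogonal complement of $dj(T)$. It is the normal bundle of $(p,j)$, and its Thom class is fixed by $\lambda_T\lambda_\nu=\beta$. If $\iota\colon\nu\to B\times\R^N$ is a tubular neighborhood over $B$, the push-forward $p_!\colon K^*(X;\cN)\to K^*(B;\cN)$ is defined by
\begin{equation}\label{defpush}
p_!(x)\times\beta=\iota_*(x\lambda_\nu).
\end{equation}
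The same construction applies to any $K$-orientation of $T$, for instance one given by an isomorphism $T\oplus\R\cong\wh T\oplus\R$ with $\wh T$ complex. It is independent of the choices and functorial \cite{CW1}.

The twisted Chern character takes values in twisted de Rham cohomology with compact supports. It is natural and multiplicative \cite{ASe, MS}. Since $\ch\lambda_\nu$ is $\Td(T)$ times the cohomological Thom class, \eqref{defpush} gives the Riemann--Roch formula (cf.\ \cite{CW2})
\begin{equation}\label{RR}
\ch(p_!x)=\int_{X|B}\Td(T)\ch(x).
\end{equation}
In the stably complex case $\Td(T)$ means $\Td(\wh T)$.

\subsection{Semiclassical operators}

Let $Z$ be a closed manifold of dimension $n\ge1$, $V$ a Hermitian bundle on $Z$, and $H(Z,V)$ the space of square integrable $V$-valued half-densities. We give $T^*Z$ the form $\omega=\sum d\xi_j\wedge dx_j$. Fix a quantization map $\Op$, built from charts in the usual way, with $\Op(1)=1$ and $\Op(a^*)=\Op(a)^*$. For $0<h\le1$ put $\Op_h(a)=\Op(a(x,h\xi))$.

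Error terms refer to norms as $h\to0$. They are uniform for symbols in bounded subsets of $C_c^\infty$ and for parameters in compact sets. For $a,a'\in C_c^\infty(T^*Z;\End V)$, the operators $\Op_h(a)$ are compact and uniformly bounded, and
\[
\Op_h(a)\Op_h(a')=\Op_h(aa')+O(h).
\]
Up to $O(h)$, the map $\Op_h$ is compatible with diffeomorphisms and bundle maps \cite{Zw}.

All our Fourier integral operators are classical, of order zero, and associated with a homogeneous symplectomorphism $\chi\colon T^*Z\setminus0\to T^*Z'\setminus0$; see \cite[\S25.3]{Ho}. A family is smooth if, locally, its phases, amplitudes and smoothing remainder can be chosen smooth in the parameter.

\begin{lemma}\label{egorov}
Let $a$, $a'$ be smooth compactly supported symbols.
\begin{enumerate}
\item If $P$ is a classical pseudodifferential operator of order zero and $a$ vanishes near the zero section, then $P\Op_h(a)=\Op_h(\sigma(P)a)+O(h)$.
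\item If $F$ is a Fourier integral operator, $a$ and $a'$ equal the same scalar near the zero sections, and $\sigma(F)a=(a'\circ\chi)\sigma(F)$, then $F\Op_h(a)=\Op_h(a')F+O(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (2), subtract the scalar from both symbols. In either case $h^{-1}a(x,h\xi)$ is then supported where $|\xi|\ge\mathrm{const}/h$, and it is bounded in $S^1_{1,0}$. The same holds for $a'$. Multiply the difference of the two sides by $h^{-1}$. Its symbol of order one cancels, so by the composition theorem it is a bounded family of operators of order zero. Such a family is bounded on $L^2$.
\end{proof}

\subsection{Wave packets}

Fix coordinates and a unitary frame of $V$ near $x_0$, and let $z=(x_0,\xi_0)$. A \emph{profile} is a Schwartz function $\phi(s)$ on $\R^n$ with values in $V_{x_0}$. Its wave packet is
\[
\phi_{z,h}(x)=h^{-n/4}e^{i\xi_0\cdot(x-x_0)/h}\,\phi\big(h^{-1/2}(x-x_0)\big)\,|dx|^{1/2},
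\]
multiplied by a fixed cutoff equal to $1$ near $x_0$. A linear function $\ell$ on $T_z(T^*Z)$ acts on profiles by the operator $\hat\ell$, where $\wh{dx_j}=s_j$ and $\wh{d\xi_j}=-i\partial_{s_j}$. Rescaling and Taylor's formula give
\begin{equation}\label{taylor}
\Op_h(a)\phi_{z,h}=\big(a(z)\phi+h^{1/2}\,\wh{da_z}\,\phi\big)_{z,h}+O(h).
\end{equation}

The next lemma is a form of the known propagation of coherent states \cite{CF, GUW}. We include the short proof.

\begin{lemma}\label{packet}
Let $F$ be a Fourier integral operator and $z\neq0$. For any coordinates and frames there is a unique operator $\fm_F(z)$ on profiles such that
\[
F\phi_{z,h}=(\fm_F(z)\phi)_{\chi(z),h}+o(1).
\]
It is the product of a matrix and a unitary operator which conjugates each $\hat\ell$ to $\wh{\ell\circ d\chi_z^{-1}}$. It depends smoothly on $z$ and on parameters, it depends only on the principal symbol of $F$, and it is unitary if that symbol is. The convergence is locally uniform. If $F$ is induced by a diffeomorphism and a bundle map, then $z$ may lie on the zero section.
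\end{lemma}

\begin{proof}
Uniqueness holds because $\|\phi_{z,h}\|\to\|\phi\|$. Write $z=(y_0,\eta_0)$ and $\chi(z)=(x_0,\xi_0)$. If $Fu=g\,|\det k'|^{1/2}\,u\circ k$, Taylor expansion of $k$ at $x_0$ gives
\[
\fm_F\phi(s)=g(x_0)\,|\det k'|^{1/2}\,e^{\frac i2\eta_0\cdot k''(s,s)}\phi(k's).
\]
This proves the last assertion, and it also accounts for changes of coordinates and frames.

So in general we may choose the coordinates. In suitable ones \cite[\S25.3]{Ho}, $F$ is given microlocally near $z$ by
\[
Fu(x)=(2\pi)^{-n}\int e^{i\Phi(x,\eta)}a(x,\eta)\hat u(\eta)\,d\eta .
\]
Here $\Phi$ is a generating function of $\chi$, homogeneous of degree one in $\eta$, with $\det\Phi''_{x\eta}\neq0$, and $a$ is classical of order zero with leading term $a_0$. The remainder is $O(h^\infty)$ on $\phi_{z,h}$.

Substitute $x=x_0+h^{1/2}s$ and $\eta=(\eta_0+h^{1/2}\theta)/h$. At $(x_0,\eta_0)$ we have $\Phi'_x=\xi_0$, $\Phi'_\eta=y_0$ and, by Euler's identity, $\Phi=y_0\cdot\eta_0$. Hence the total phase is
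\[
\Phi(x,\eta)-y_0\cdot\eta=h^{-1/2}\xi_0\cdot s+\Phi_2(s,\theta)+O(h^{1/2}),
\]
where $\Phi_2$ is the quadratic Taylor term of $\Phi$. By dominated convergence the profile of $F\phi_{z,h}$ converges, boundedly and locally uniformly in $s$, to
\[
\fm_F\phi(s)=(2\pi)^{-n}a_0(x_0,\eta_0)\int e^{i\Phi_2(s,\theta)}\hat\phi(\theta)\,d\theta .
\]
As $\Phi_2$ generates $d\chi_z$, this operator has the stated form. Plancherel's theorem gives
\[
\|\fm_F\phi\|^2=|\det\Phi''_{x\eta}|^{-1}\|a_0\phi\|^2=\langle\sigma(F^*F)(z)\phi,\phi\rangle.
\]
By Lemma~\ref{egorov}(1) and \eqref{taylor}, this is also the limit of $\|F\phi_{z,h}\|^2$. Weak convergence and convergence of norms together give convergence in $L^2$.
\end{proof}

Let $J$ be a complex structure on $T_z=T_z(T^*Z)$ compatible with $\omega$, so that $\omega(v,Jv)>0$. A profile is a \emph{vacuum} if $\hat\ell\phi=0$ for every $J$-antilinear $\ell$. After a linear symplectic change of variables, $J$ has the complex coordinates $\xi_j+ix_j$, and the vacua are the profiles $e^{-|s|^2/2}v$ with $v\in V_{x_0}$.

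Clifford multiplication $c\colon T_z\to\End\bS_z$ is linear, so it defines an operator $\hat c$ on $\cS(\R^n)\otimes\bS_z$. In the same variables
\begin{equation}\label{osc}
\hat c^{\,2}=\sum_j\big(s_j^2-\partial_{s_j}^2-1\big)+2k\quad\text{on }\cS(\R^n)\otimes\Lambda^k\overline T_z .
\end{equation}
Thus $\hat c$ is essentially self-adjoint, and its kernel is the line of scalar vacua in degree $k=0$.

\section{Projective families and the analytic index}\label{projective}

In this section $B$ is closed.

\subsection{Fourier bundles}

\begin{definition}
An $\cL$-twisted \emph{Fourier bundle} is an $\cL$-twisted Hilbert bundle $\cH$ on $B$ with $\cH_\alpha=U_\alpha\times H(Z_\alpha,V_\alpha)$, whose transition operators $F_{\alpha\beta}$ are smooth families of unitary Fourier integral operators. It is \emph{geometric} if the $F_{\alpha\beta}$ are induced by diffeomorphisms and unitary bundle maps.
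\end{definition}

A geometric Fourier bundle amounts to a fibration $M\to B$ with a Hermitian twisted bundle $\cE$ on $M$. This is the setting of \cite{BG}.

Every algebra bundle of \cite{MM} comes from a Fourier bundle. Indeed, it is shown there that the structure group reduces to invertible Fourier integral operators of order zero, modulo scalars. On a good cover we lift the transition functions to operators $F_{\alpha\beta}$ and rescale them so that $|\mu_{\alpha\beta\gamma}|=1$. The operators $G_\alpha=\sum_\gamma\rho_\gamma F_{\gamma\alpha}^*F_{\gamma\alpha}$ are positive, invertible and pseudodifferential, and $F_{\alpha\beta}^*G_\alpha F_{\alpha\beta}=G_\beta$. So the operators $G_\alpha^{1/2}F_{\alpha\beta}G_\beta^{-1/2}$ are unitary, and they define an isomorphic algebra bundle.

The canonical transformations of the $F_{\alpha\beta}$ glue the spaces $U_\alpha\times(T^*Z_\alpha\setminus0)$ to a fibration $\dot X\to B$ with symplectic fibers. Choose a positive function $r$ on $\dot X$, homogeneous of degree one, and put $S=\{r=1\}$. The \emph{phase space} $X$ is $\dot X=S\times(0,\infty)$. For a geometric bundle we take $X=T^*(M|B)$ instead.

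Choose a compatible complex structure $J$ on $T=T(X|B)$. By Lemma~\ref{packet}, changes of coordinates and the operators $F_{\alpha\beta}$ map vacua unitarily to vacua. Uniqueness in that lemma gives $\fm_{FF'}=\fm_F\fm_{F'}$. Hence the vacua form a smooth Hermitian $\cL$-twisted bundle $\cV$ of finite rank on $X$, the \emph{vacuum bundle}.

This bundle depends only on $J$ and on the principal symbols of the $F_{\alpha\beta}$. Different choices of $J$ are homotopic and give isomorphic bundles. The bundle $\cA=\End\cV$ is $\End V_\alpha$ locally, glued by conjugation with these principal symbols. Over $\dot X$ it is pulled back from $S$.

In the geometric case, take the $J$ defined by a Riemannian metric on the fibers. In normal coordinates the vacua are then $e^{-|s|^2/2}v$. So $\cV$ is the pull-back of $\cE$.

\subsection{Analytic index}\label{analytic}

Put $\fK=C(B;\cK(\cH))$. Let $\Psi$ be a $C^*$-algebra containing $\fK$ as an ideal. For a $C^*$-subalgebra $\Psi'\subset\Psi$ form the mapping cone
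\[
\cC(\Psi')=\big\{(P,g)\in\Psi'\oplus C_0([0,\infty);\Psi/\fK)\ :\ g(0)=P\bmod\fK\big\}.
\]
The ideal $\fK\subset\cC(\Psi)$ has contractible quotient, so we obtain
\begin{equation}\label{defind}
\ind\colon K_*(\cC(\Psi'))\to K_*(\cC(\Psi))\cong K_*(\fK).
\end{equation}
This is the usual relative description of the Fredholm index. An even class is given by projections $e^\pm$, in matrices over the unitalization of $\Psi'$, and a partial isometry from $e^+$ to $e^-$ modulo $\fK$. Its image is the index of any lift of that partial isometry.

A projective pseudodifferential family on $\cH$ is a collection of smooth families $P_\alpha$ of classical operators with $P_\alpha F_{\alpha\beta}=F_{\alpha\beta}P_\beta$. Let $\Psi$ be the norm closure of the families of order zero. The principal symbol gives $\Psi/\fK=C(S;\cA)$.

Take $\Psi'=C(M;\End\cE)$ if $X=T^*(M|B)$, and $\Psi'=0$ if $X=\dot X$. In both cases the coordinate $r$ identifies $\cC(\Psi')$ with $C_0(X;\cA)$. So \eqref{defind} is a map $K^*(X;\cL)\to K^*(B;\cL)$.

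In the geometric case this is the index of \cite{MMS1, BG}, taken in the $C^*$-completion of the smoothing families. If $X=\dot X$, an elliptic family $P$ defines the class of an endomorphism of $\cV$ equal to $1$ for small $r$ and to $\sigma(P)$ for large $r$. The index of this class is $\ind P$.

Now let $\cN$ be any gerbe. Choose an $\cL^{-1}\cN$-twisted Hilbert bundle $\cG$ on $B$ with nonzero fibers. Tensor all these algebras over $C(B)$ with $C(B;\cK(\cG))$; exactness is preserved, by local triviality. We obtain the analytic index
\[
\ind\colon K^*(X;\cN)\to K^*(B;\cN).
\]
It is the index of families on $\cH\otimes\cG$ whose symbols take values, up to constants, in the compact operators on $\cG$.

\subsection{Families of Fourier integral operators}\label{FIO}

A projective family $F\colon\cH^+\to\cH^-$ is a collection of smooth families $F_\alpha$ of Fourier integral operators with $F_\alpha F^+_{\alpha\beta}=F^-_{\alpha\beta}F_\beta$. It is elliptic if its principal symbol is invertible, and it then has an index in $K^0(B;\cL)$. After a homotopy we may assume that the symbol is unitary. The canonical transformations of the $F_\alpha$ form a map $\chi\colon\dot X^+\to\dot X^-$ over $B$. Choose $r^+$ and put $r^-=r^+\circ\chi^{-1}$.

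We construct $\wh X$ as a hypersurface in a larger space, which will be used in the proof. Fix a smooth function $\zeta$ on $[0,\infty)$ with $\zeta=1$ on $[0,1]$, $\zeta'<0$ on $(1,2)$ and $\zeta=0$ on $[2,\infty)$.
\begin{itemize}
\item[(i)] If both bundles are geometric, put $\zeta^\pm=\zeta(r^\pm)$ on $X^\pm=T^*(M^\pm|B)$.
\item[(ii)] If $\cH^+=\cH^-$, put $\zeta^\pm=\zeta(r^\pm)-\zeta(Rr^+)$ on $X^\pm=\dot X$. Here the constant $R$ is so large that $r^\pm<1$ wherever $Rr^+\le2$.
\end{itemize}
Define
\[
O^\pm=\big\{(z,w)\in X^\pm\times\R\ :\ \pm w>-1,\quad 0<\zeta^\pm(z)\zeta(|w|)<1\big\}.
\]
Over $|w|<1$, the set $O^\pm$ consists of the \emph{outer shell} $1<r^\pm<2$ and, in case (ii), the \emph{inner shell} $1<Rr^+<2$. Glue $O^+$ to $O^-$ over $|w|<1$, by $\chi$ on the outer shell and by the identity on the inner one. The result is a submersion $O\to B\times\R$ with symplectic fibers.

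Choose $J^\pm$ so that they correspond under the gluing maps. The vertical tangent bundles then glue to a complex bundle $\wh T$ on $O$. The vacuum bundles glue to a twisted bundle $\wh\cV$, by $\fm_F$ on the outer shell and by the identity on the inner one.

The function $\tau=1-\zeta^\pm(z)\zeta(|w|)$ defines a proper submersion $O\to B\times(0,1)$. Therefore
\[
O\cong\wh X\times(0,1)\quad\text{over }B,\qquad \wh X=\tau^{-1}(1/2).
\]
In case (i) the halves $\pm w\ge0$ of $\wh X$ are the ball bundles of $X^\pm$, joined by $\chi$. In case (ii) they are cylinders over $S$, so $\wh X$ is the fiberwise mapping torus. We $K$-orient $\hat p\colon\wh X\to B$ by
\begin{equation}\label{orient}
T(\wh X|B)\oplus\R_\tau=T(O|B)=\wh T\oplus\R_w .
\end{equation}
All these data depend only on principal symbols.

\section{Quantizations and the index}\label{quant}

\subsection{Quantizations}

In Sections 4.1--4.3, $B$ is any manifold. Let $p\colon X\to B$ be a submersion with symplectic fibers, with a compatible complex structure on $T=T(X|B)$. Let $\cV$ be a Hermitian $\cL$-twisted bundle of finite positive rank on $X$, and $\cA=\End\cV$. Let $\cH$ be an $\cL$-twisted Hilbert bundle on $B$.

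A \emph{chart} is an open set $X'\subset X|_{U_\alpha}$ with the following data. It is identified, fiberwise symplectically, with an open subset of some $U_\alpha\times T^*Z$. On it, $\cV_\alpha$ is identified with the vacuum bundle of some $V$. Finally, there is a strongly continuous family of bounded operators $I\colon H(Z,V)\to\cH_{\alpha,b}$, for $b\in p(X')$.

\begin{definition}\label{defquant}
A \emph{quantization} consists of a covering of $X$ by charts and of linear $*$-preserving maps $Q_h\colon C_c^\infty(X_b;\cA)\to\cK(\cH_b)$. These maps must send smooth families of symbols to families that are norm continuous in $h$ and the parameters, and the following must hold.
\begin{itemize}
\item[(Q1)] $Q_h(a)Q_h(a')=Q_h(aa')+O(h)$.
\item[(Q2)] If $a$ is supported in a chart, then $Q_h(a)=I\Op_h(a)I^*+O(h)$ and $(I^*I-1)\Op_h(a)=O(h)$.
\item[(Q3)] For $\phi\in\cV_z$, the vectors $I\phi_{z,h}$ given by two charts differ by $o(1)$, locally uniformly in $(z,\phi)$.
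\end{itemize}
\end{definition}

Let $z$ lie in a chart. By (Q2) and \eqref{taylor}, the map $\phi\mapsto I\phi_{z,h}$ is asymptotically isometric, and
\begin{equation}\label{taylor2}
Q_h(a)I\phi_{z,h}=I\big(a(z)\phi+h^{1/2}\,\wh{da_z}\,\phi\big)_{z,h}+O(h).
\end{equation}
This holds first for $a$ supported in the chart. It follows for every $a$ by applying it to a cutoff equal to $1$ near $z$ and using (Q1).

The algebra $C_c^\infty(X;\cA)$ is spectrally invariant in $C_0(X;\cA)$. So $Q_h$ extends to a $C_0(B)$-linear asymptotic morphism from $C_0(X;\cA)$ to $C_0(B;\cK(\cH))$, in the sense of \cite{CH}. For a space $Y$ over $B$, tensor it over $C_0(B)$ with $\fD=C_0(Y;\cK(\cG))$, where $\cG$ is an $\cL^{-1}\cN$-twisted Hilbert bundle on $Y$. This gives homomorphisms
\[
q_Y\colon K^*(X\times_BY;\cN)\to K^*(Y;\cN).
\]
Maps induced by asymptotic morphisms are natural in $\fD$ and compatible with external products. Hence the $q_Y$ do not depend on $\cG$, they commute with proper pull-backs and extensions by zero in $Y$, and
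\begin{equation}\label{mult}
q_{Y\times_BY'}(x\times_By)=q_Y(x)\times_By .
\end{equation}

\subsection{The class of the diagonal}

Let $C\subset X$ be compact. The fiberwise exponential map $(z,v)\mapsto(\exp_zv,z)$ identifies a neighborhood of the zero section of $T|_C$ with an open subset of $X\times_BC$. Let $\Delta_C\in K^0(X\times_BC)$ be the extension by zero of $\lambda_T$.

\begin{proposition}\label{diagonal}
For every quantization, $q_C(\Delta_C)=1$ in $K^0(C)$.
\end{proposition}

\begin{proof}
\emph{Step 1. A pair of projections.}
Write points of $X\times_BC$ as $(z',z)$, and put $v=\exp_z^{-1}z'$ near the diagonal. The bundle $\cV_{z'}\otimes\cV_z^*$ is untwisted. Near the diagonal it has a smooth unit section whose value $t_z$ at $(z,z)$ is a positive multiple of the identity. Let $\Pi$ be the projection onto this section. Take $\epsilon$ small in Section~\ref{push}, and define endomorphisms of $\cV_{z'}\otimes\cV_z^*\otimes\bS_z$ by
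\[
e=e_-+\Pi\otimes(e_T(v)-e_-),\qquad
f=e+e_--1=\Pi\otimes f_T(v)-(1-\Pi)\otimes\gamma .
\]
For $|v|\ge\epsilon$ they equal $e_-$ and $-\gamma$, and we extend them by these values. Then $e$ is a projection. Since the range of $\Pi$ is trivialized, $\Delta_C=[e]-[e_-]$.

We quantize in the variable $z'$, with $z$ as a parameter. Our symbols are sums of a constant in $\End(\cV_z^*\otimes\bS_z)$ and a compactly supported term, and $Q_h$ acts as the identity on constants. The resulting operators act on the untwisted Hilbert bundle $\cH\otimes\cV^*\otimes\bS$ over $C$.

For small $h$, let $P_h$ be the spectral projection of $Q_h(e)$ for $(1/2,\infty)$. Then $q_C(\Delta_C)=[P_h]-[e_-]$, and $P_h=Q_h(e)+O(h)$ by (Q1). Put
\[
D_h=P_h+e_--1=Q_h(f)+O(h).
\]
This operator is self-adjoint and differs from $-\gamma$ by a compact operator.

\emph{Step 2. An approximate kernel.}
Fix a cutoff $\kappa=\kappa(|v|)$, equal to $1$ near $v=0$ and supported where $f_T^2=|v|^2$, such that $\kappa_1=(1-\kappa^2)^{1/2}$ is smooth.

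In a chart, with $z=(x,\xi)$, profiles now take values in $V_x\otimes\cV_z^*\otimes\bS_z$. Let $\cP_z$ be the space of profiles fixed by $\Pi(z,z)$. It is a copy of $\cS(\R^n)\otimes\bS_z$. By \eqref{osc}, the kernel of $\hat c$ on $\cP_z$ is spanned by
\[
\phi^0=t_z\otimes1\in\cV_z\otimes\cV_z^*\otimes\Lambda^0 .
\]
For $\phi\in\cP_z$ put $\psi_h(\phi)=Q_h(\kappa\Pi)I\phi_{z,h}$. By \eqref{fT}, the symbol $f\kappa\Pi=\kappa\Pi\otimes f_T$ vanishes at $z'=z$ and has differential $\Pi(z,z)\otimes c$ there. Thus (Q1) and \eqref{taylor2} give
\begin{equation}\label{quasi}
\psi_h(\phi)=I\phi_{z,h}+O(h^{1/2}),\qquad
D_h\psi_h(\phi)=h^{1/2}I(\hat c\phi)_{z,h}+O(h).
\end{equation}
By (Q3), the vectors $\psi_h(\phi^0)$ from different charts differ by $o(1)$. Patch them with a partition of unity on $C$. We obtain a continuous section $\psi_h$ on $C$ such that, uniformly,
\begin{equation}\label{psi}
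\|\psi_h\|=1+o(1),\qquad e_-\psi_h=0,\qquad D_h\psi_h=O(h).
\end{equation}

\emph{Step 3. A spectral gap.}
We claim that there is $\delta>0$ such that, for all small $h$ and all $z\in C$,
\begin{equation}\label{gap}
\|D_hu\|\ge\delta h^{1/2}\|u\|\qquad\text{whenever }u\perp\psi_h(z).
\end{equation}
Otherwise there are $h=h_i\to0$, points $z_i\to z$, and unit vectors $u_i\perp\psi_h(z_i)$ with $D_hu_i=o(h^{1/2})$. We work in one chart around $z$ and trivialize the coefficient bundles there.

Let $v_j$ be real orthonormal coordinates of $v$. Denote by $g_k$ the symbols
\[
\kappa(1-\Pi),\qquad \kappa v_j\Pi,\qquad \kappa_1f .
\]
By \eqref{fT} we have $f^2=\sum g_k^*g_k$. Therefore (Q1) gives
\[
\sum_k\|Q_h(g_k)u_i\|^2=\|Q_h(f)u_i\|^2+O(h)=O(h).
\]
Any smooth family of symbols $g$ with $g\Pi=0$ on the diagonal can be written as $\sum a_kg_k$, with smooth symbols $a_k$. Near the diagonal this is Taylor's formula, and away from it $f$ is invertible. So
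\begin{equation}\label{apriori}
Q_h(g)u_i=O(h^{1/2})\qquad\text{for every such }g.
\end{equation}

Let $\kappa_2$ be a cutoff supported in the chart, over one coordinate patch of $Z$, and equal to $1$ near $z$. Put $w_i=\Op_h(\kappa_2)I^*u_i$, cut off to that patch; the cutoff changes it by $O(h)$. By \eqref{apriori} for $g=1-\kappa_2$ and by (Q2), we have $u_i=Iw_i+o(1)$ and $\|w_i\|\to1$.

Let $\ell$ be one of the functions $x_j-x_j(z_i)$ or $\xi_j-\xi_j(z_i)$. Then (Q2) and \eqref{apriori} give
\[
\ell(x,-ih\partial_x)\,w_i=\Op_h(\ell\kappa_2)I^*u_i+O(h)=I^*Q_h(\ell\kappa_2)u_i+O(h)=O(h^{1/2}).
\]
Write $w_i=(\phi_i)_{z_i,h}$. The last estimate says that $s_j\phi_i$ and $\partial_{s_j}\phi_i$ are bounded in $L^2$. By Rellich's theorem, a subsequence of $\phi_i$ converges in $L^2$ to a unit vector $\phi$. Applying \eqref{apriori} to $g=1-\kappa\Pi$ and using \eqref{taylor2}, we get $\Pi(z,z)\phi=\phi$.

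Now take $\phi'\in\cP_z$ and put $\phi_i'=\Pi(z_i,z_i)\phi'$. By \eqref{quasi},
\[
\langle\phi,\hat c\phi'\rangle=\lim h^{-1/2}\langle u_i,D_h\psi_h(\phi_i')\rangle
=\lim h^{-1/2}\langle D_hu_i,\psi_h(\phi_i')\rangle=0 .
\]
Since $\hat c$ is essentially self-adjoint, $\phi$ is a multiple of $\phi^0$. Then $|\langle u_i,\psi_h(z_i)\rangle|\to1$, a contradiction. This proves \eqref{gap}.

\emph{Step 4. The index.}
Let $L_z$ be the spectral subspace of $D_h$ for the interval $(-\delta h^{1/2},\delta h^{1/2})$. By \eqref{gap} it has dimension at most one. By \eqref{psi} the distance from $\psi_h(z)$ to $L_z$ is $O(h^{1/2})$. So $L_z$ is a line.

We use the identities for a pair of projections from \cite{ASS}. The operator $A_h=P_h-e_-$ satisfies
\[
A_hD_h=-D_hA_h,\qquad A_h^2+D_h^2=1.
\]
Hence the spectrum of $D_h$ in $(-1,1)$ is symmetric, and so $L_z=\ker D_h$. On this line $A_h=\pm1$, so $(P_h,e_-)$ equals $(1,0)$ or $(0,1)$ there. Since $e_-\psi_h=0$, the first case holds.

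By the spectral gap, the projection $\Pi_L$ onto $L_z$ is continuous in $z$. The section $\Pi_L\psi_h$ trivializes $L$. Put $P'=P_h-\Pi_L$, which is a projection. The operator $D'=P'+e_--1=D_h-\Pi_L$ is invertible, and $P'D'=D'e_-$. So $-D'\gamma$, which is $1$ plus a compact operator, conjugates $e_-$ to $P'$. We conclude that $[P_h]-[e_-]=[L]=1$.
\end{proof}

\subsection{The semiclassical index theorem}

\begin{theorem}\label{semi}
For every quantization and every gerbe $\cN$ on $B$, the map $q_B\colon K^*(X;\cN)\to K^*(B;\cN)$ equals $p_!$.
\end{theorem}

\begin{proof}
A class $x$ is the extension by zero of a class $x_0$ on a relatively compact open set $X_0$. Let $C$ be the closure of $X_0$. Take $j$, $\nu$ and $\iota$ as in \eqref{defpush}, with $\nu$ restricted to $X_0$, and put $y=x_0\lambda_\nu\in K^*(\nu;\cN)$.

The graph of the bundle projection is a closed embedding $\nu\to C\times_B\nu$. Pulling back $\Delta_C\times_By$ along it gives a class $\Delta\cdot y\in K^*(X\times_B\nu;\cN)$. By \eqref{mult}, naturality and Proposition~\ref{diagonal},
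\begin{equation}\label{qnu}
q_\nu(\Delta\cdot y)=y .
\end{equation}

The class $(1\times\iota)_*(\Delta\cdot y)$ on $X\times\R^N$ is the extension by zero of $x_0\lambda_T\lambda_\nu$ under the map
\[
(z,v,n)\mapsto(\exp_zv,\ j(z)+n),
\]
defined near the zero section of $T\oplus\nu$. This map is a tubular neighborhood, over $B$, of the graph of $j$.

The normal bundle of the graph is trivialized by $(\dot z,\dot y)\mapsto\dot y-dj(\dot z)$, which sends $(v,n)$ to $n-dj(v)$. Multiplication by $-1$ on the complex bundle $T$ is homotopic to the identity. So $\lambda_T\lambda_\nu$ corresponds to $\beta$ in this trivialization. The graphs of $tj$, $0\le t\le1$, form an isotopy over $B$ to $X\times\{0\}$. By uniqueness of tubular neighborhoods,
\[
(1\times\iota)_*(\Delta\cdot y)=x\times\beta .
\]
No twisting has changed along the way, because $\cN$ comes from $B$. Using \eqref{mult} and \eqref{qnu}, we find
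\[
q_B(x)\times\beta=q_{B\times\R^N}(x\times\beta)=\iota_*q_\nu(\Delta\cdot y)=\iota_*y=p_!(x)\times\beta .
\]
Bott periodicity finishes the proof.
\end{proof}

\subsection{The index theorem}

From now on $B$ is closed again. We first recall the construction of Connes and Higson \cite{CH} in the form we need.

\begin{lemma}\label{CH}
Let $\Psi$ be a $C^*$-algebra of bounded families on $\cH$ containing $\fK$ as an ideal. Let $R_h$ be an asymptotic morphism from $C_0[0,\infty)$ to $\fK$ such that
\[
[R_h(g),P]\to0\quad(P\in\Psi),\qquad R_h(g)k\to g(0)k\quad(k\in\fK).
\]
Then $(g(0)P,\ g\cdot(P\bmod\fK))\mapsto PR_h(g)$ defines an asymptotic morphism $\Theta_h$ from $\cC(\Psi)$ to $\fK$, and $\Theta_h$ induces the index map \eqref{defind}.
\end{lemma}

\begin{proof}
By asymptotic commutativity, $P\otimes g\mapsto PR_h(g)$ defines an asymptotic morphism on $\Psi\otimes C_0[0,\infty)$. It vanishes asymptotically on the ideal $\fK\otimes C_0(0,\infty)$, and the quotient by this ideal is $\cC(\Psi)$. On $\fK\subset\cC(\Psi)$ it is asymptotic to the identity. So it inverts the isomorphism in \eqref{defind}.
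\end{proof}

On a Fourier bundle, for $g\in C_c^\infty[0,\infty)$ constant near $0$, we put
\begin{equation}\label{Rh}
R_h(g)=\sum_\alpha\rho_\alpha\Op_h(g\circ r),
\end{equation}
where the term $\alpha$ is computed on $T^*Z_\alpha$. By Lemma~\ref{egorov}(2), the local operators agree up to $O(h)$ and commute asymptotically with pseudodifferential families of order zero. They also tend strongly to $g(0)$. So $R_h$ satisfies the hypotheses of Lemma~\ref{CH}.

\begin{theorem}\label{pdo}
For a Fourier bundle with phase space $p\colon X\to B$ and any gerbe $\cN$, we have $\ind=p_!$ on $K^*(X;\cN)$.
\end{theorem}

\begin{proof}
Use the charts $X|_{U_\alpha}$ with $I=1$, and put $Q_h(a)=\sum\rho_\alpha\Op_h(a)$. Conditions (Q1) and (Q2) follow from Lemma~\ref{egorov}(2), or in the geometric case from invariance under diffeomorphisms. Condition (Q3) follows from Lemma~\ref{packet} and the definition of $\cV$.

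The algebra $\cC(\Psi')=C_0(X;\cA)$ is the closed span of two kinds of symbols. These are $g(r)\sigma(P)$ with $g=0$ near $0$, and $g(r)P$ with $P\in\Psi'$ smooth and $g$ constant near $0$. On both kinds, $\Theta_h$ is asymptotic to $Q_h$, by Lemma~\ref{egorov}(1) and by compatibility with bundle maps.

Both asymptotic morphisms are $C(B)$-linear. So this comparison and Lemma~\ref{CH} remain valid after tensoring with $C(B;\cK(\cG))$. Thus $\ind=q_B$, and Theorem~\ref{semi} applies.
\end{proof}

\begin{theorem}\label{fio}
In cases \textup{(i)} and \textup{(ii)} of Section~\ref{FIO}, $\ind F=\hat p_![\wh\cV]$.
\end{theorem}

\begin{proof}
\emph{Step 1. A unitary representing the index.}
Work on $\cH^+\oplus\cH^-$. Let $\Psi_F$ be generated by the compact families $\fK$, the projections onto $\cH^\pm$, and $F$. As $F$ has unitary symbol, it defines a homomorphism $M_2(\C)\to\Psi_F/\fK$ which lifts on diagonal matrices. This gives a homomorphism
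\[
\cC_0=\big\{g\in C_0([0,\infty);M_2(\C)):g(0)\text{ is diagonal}\big\}\longrightarrow\cC(\Psi_F).
\]
Since $K_0(C_0(0,\infty))=0$, evaluation at $0$ embeds $K_0(\cC_0)$ in $\Z^2$. The class $k_0$ with image $(1,-1)$ is sent by \eqref{defind} to $\ind F$.

Choose a smooth function $\vartheta(w)$ equal to $0$ for $w\ge1/2$ and to $\pi/2$ for $w\le-1/2$. Let $E_w\in M_2(\C)$ be the projection onto $(\cos\vartheta,\sin\vartheta)$. Then
\[
u(r,w)=1+\big(e^{-2\pi i\zeta(r)\zeta(|w|)}-1\big)E_w
\]
is a unitary in the unitalization of $\cC_0\otimes C_0(\R)$. At $r=0$ its diagonal entries have winding numbers $1$ and $-1$. Hence $[u]=k_0\times\beta_1$.

Define $R_h^\pm$ by \eqref{Rh}, using $r^\pm$. Since $r^-\circ\chi=r^+$, Lemma~\ref{egorov}(2) shows that $R_h^+\oplus R_h^-$ commutes asymptotically with $F$. By Lemma~\ref{CH}, for small $h$ the invertible family $u_F=\Theta_h(u)$ on $B\times\R$ satisfies
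\begin{equation}\label{uF}
[u_F]=\ind F\times\beta_1 .
\end{equation}
In case (ii), perform the same construction for the identity operator, with $Rr^+$ in place of both $r^\pm$. It gives a family $u_1$ with $[u_1]=0$. In case (i) put $u_1=1$.

\emph{Step 2. A quantization of $O\to B\times\R$.}
We quantize $(O,\wh\cV)$ on $\cH^+\oplus\cH^-$. Over each $U_\alpha$ we use these charts:
\begin{itemize}
\item the part $\pm w>1/2$ of $O^\pm$, with $I$ the inclusion of $\cH^\pm$;
\item the outer shell of $O^+$ over $|w|<1$, with $I=(\cos\vartheta,\ \sin\vartheta\,F)$;
\item in case (ii), the inner shell over $|w|<1$, with $I=(\cos\vartheta,\ \sin\vartheta)$.
\end{itemize}
The operator $F^*F-1$ has order $-1$, so Lemma~\ref{egorov}(1) gives $(I^*I-1)\Op_h(a)=O(h)$. By Lemma~\ref{egorov}(2), the operators $I\Op_h(a)I^*$ agree on overlaps up to $O(h)$.

The inner shell is disjoint from the outer shell and from its image under $\chi$. So the product of two such operators, coming from different shells, is $O(h)$. Patching with a partition of unity therefore gives maps $Q_h$ satisfying (Q1) and (Q2). Condition (Q3) follows from Lemma~\ref{packet}, because $\wh\cV$ is glued by $\fm_F$.

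\emph{Step 3. Comparison.}
We claim that
\begin{equation}\label{compare}
u_Fu_1^{-1}=1+Q_h(e^{2\pi i\tau}-1)+o(1).
\end{equation}
For $\pm w>1/2$, the left side is, up to $o(1)$, the identity on $\cH^\mp$. On $\cH^\pm$ it is the quantization of $e^{-2\pi i\zeta^\pm\zeta(|w|)}=e^{2\pi i\tau}$.

For $|w|<1$ we have $\zeta(|w|)=1$. Up to $o(1)$,
\[
u_F-1=I\Op_h\big(e^{-2\pi i\zeta(r^+)}-1\big)I^*,
\]
with the operator $I$ of the outer shell. In case (ii), $u_1^{-1}-1$ is the analogous operator for the inner shell, with symbol $e^{2\pi i\zeta(Rr^+)}-1$. The product of these two operators is $o(1)$. This proves \eqref{compare}.

On $O\cong\wh X\times(0,1)$, the scalar endomorphism $e^{2\pi i\tau}$ of $\wh\cV$ represents $[\wh\cV]\times\beta_1$. By \eqref{uF}, \eqref{compare} and Theorem~\ref{semi}, its push-forward to $B\times\R$ is $\ind F\times\beta_1$. Its push-forward to $B$ is therefore $\ind F$. By \eqref{orient} and functoriality, we may also push forward first to $\wh X$ and then to $B$. This gives $\hat p_![\wh\cV]$.
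\end{proof}

Theorems~\ref{fio} and~\ref{pdo}, together with the Riemann--Roch formula \eqref{RR}, prove Theorem~\ref{main}.

\section{Dirac operators and the scope of the theorem}\label{scope}

\subsection{Dirac operators}

\begin{corollary}\label{dirac}
Let $M\to B$ have oriented fibers of even dimension, and let $D$ be the Dirac family of an $\cL$-twisted graded Clifford module $\cE$. For every gerbe $\cN$ on $B$ and every $y\in K^*(M;\cL^{-1}\cN)$,
\[
\ch\ind\big([\sigma(D^+)]\,y\big)=\int_{M|B}\wh A(T(M|B))\,\ch(\cE/\cS)\,\ch(y).
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{main}(2) and multiplicativity of $\ch$, it suffices to show that, for $X=T^*(M|B)$,
\[
\int_{X|M}\Td(T(M|B)\otimes\C)\ch[\sigma(D^+)]=\wh A(T(M|B))\ch(\cE/\cS).
\]
Represent $\ch[\sigma(D^+)]$ by the Chern form of the Quillen superconnection built from a Clifford connection and the symbol. For an untwisted module the identity then holds at the level of forms, by the Mathai--Quillen formula \cite{MQ}. Apply it to each local module $\cE_\alpha$. Passing to twisted Chern forms multiplies both sides by the same exponential of the local curving.
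\end{proof}

For $\cN=\cL$ and $y=1$ this is \eqref{BGformula}, that is, \cite[Theorem 1.1]{BG} with its formal variable $u$ set equal to $1$. The left side in \cite{BG} is the description of the twisted Chern character given in \cite{MS}. The formula for a noncompact base follows by pulling back to the doubles of compact pieces of the base.

\subsection{The scope of the theorem}

One would like a symbolic index formula for elliptic families between any two Fourier bundles. No such formula exists.

\begin{example}\label{counter}
Let $B=S^2$, let $\cL$ be trivial, and put $\cH=B\times H(Z,V)$. Let $k$ be a smoothing orthogonal projection of rank one. Let $\cH'$ be the Fourier bundle obtained by clutching along the equator $\{|\lambda|=1\}\subset\C$ with the unitaries $1+(\lambda-1)k$.

The operator $1-k$ defines elliptic families $\cH\to\cH$ and $\cH\to\cH'$. The two families, and their transition operators, have the same full symbols. The first has index zero. The second has trivial kernel and a Hopf line bundle as cokernel, so its index is nonzero.
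\end{example}

Finally, we show that symbols of finite rank cannot reach all gerbes. The argument is of a classical kind, compare \cite{Go}.

\begin{proposition}\label{pi3}
If an $\cL$-twisted Fourier bundle exists, or if $\pi^*[\cL]$ is torsion for some fibration $\pi$ with nonempty closed fibers, then $[\cL]$ vanishes on $\pi_3(B)$. If $B$ is simply connected, $[\cL]$ is then torsion.
\end{proposition}

\begin{proof}
The vacuum bundle has finite rank. Taking determinants shows that the pull-back of $[\cL]$ to $S$ is torsion. So the first hypothesis implies the second.

Suppose that $[\cL]$ is nonzero on some map $S^3\to B$, and pull $\pi$ back to $S^3$. Let $Y$ be the fiber. The generator of $H^3(S^3;\mathbb Q)$ vanishes on the total space. By the Wang sequence, there is $a\in H^2(Y;\mathbb Q)$ with $\theta(a)=1$, where $\theta$ is the Wang derivation. Let $m$ be minimal with $a^m=0$. Then $0=\theta(a^m)=ma^{m-1}$, a contradiction.

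For simply connected $B$ the Hurewicz map $\pi_3(B)\to H_3(B)$ is onto, which gives the last assertion.
\end{proof}

Thus, on a compact simply connected Lie group, no nonzero Dixmier--Douady class falls under the hypothesis of \cite{BG} or arises in \cite{MM}. Theorem~\ref{main}(2) applies to all of these classes.

\end{document}
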